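\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\mathsf{d}}

\title{A short proof of the convergence of stationary solutions in the infinite dimensional Smoluchowski-Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Glatt-Holtz showed that, as the mass vanishes, the first marginals of the invariant measures of a semilinear stochastic damped wave equation converge in a Wasserstein metric to the invariant measure of the limiting parabolic equation. We give a short proof of their theorem, which treats Lipschitz and polynomial nonlinearities together. A linear energy inequality shows that a stationary solution of the wave equation almost solves the parabolic one. We steer a solution of the parabolic equation towards it, and compare time averages by means of the theorems of Girsanov and Birkhoff. No mixing estimate for the limiting equation and no estimate on the wave semigroup is needed. Uniqueness of the limiting invariant measure comes out of the same argument.
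\end{abstract}

\section{Introduction}
\label{sec1}

Let $D\subset\R^d$ be a bounded domain with smooth boundary. This paper concerns the stochastic damped wave equation
\begin{equation}
\label{wave}
\mu\,\partial_t^2u_\mu=\Delta u_\mu-\partial_tu_\mu+b(\xi,u_\mu)+\partial_tw^Q,\qquad u_\mu|_{\partial D}=0,
\end{equation}
where $w^Q$ is a Wiener process in $L^2(D)$ with covariance $Q^2$. The function $b(\xi,\cdot)$ is Lipschitz, in which case $d$ is arbitrary, or it is dissipative with at most cubic growth, in which case $d=1$.

The equation describes an elastic medium of mass density $\mu>0$, moving under friction, a nonlinear force and a random force. As $\mu\to0$ inertia becomes negligible, and on bounded time intervals the solutions approach those of
\begin{equation}
\label{heat}
\partial_tu=\Delta u+b(\xi,u)+\partial_tw^Q,\qquad u|_{\partial D}=0.
\end{equation}
This is the Smoluchowski-Kramers approximation. For \eqref{wave} it goes back to Cerrai and Freidlin \cite{CF1,CF2}; see also \cite{CS}, and \cite{BL} for rates of convergence.

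\medskip

The corresponding result for stationary solutions is due to Cerrai and Glatt-Holtz \cite[Theorem 5.1]{CGH}. Let $\nu_\mu$ be any invariant measure of \eqref{wave}, let $\Pi_1\nu_\mu$ be its first marginal, and let $\nu$ be the invariant measure of \eqref{heat}. They proved that
\begin{equation}
\label{intro1}
\lim_{\mu\to0}\rho(\Pi_1\nu_\mu,\nu)=0.
\end{equation}
Here $\rho$ is the Wasserstein metric built on the distance of $L^2(D)$ in the polynomial case, and on an exponentially weighted distance in the Lipschitz case.

Their proof follows the scheme of \cite{FGR} and has two parts. The first shows that the transition semigroup of \eqref{heat} contracts $\rho$. It uses the spectral gap theorems of Hairer and Mattingly \cite{HM}, which require irreducibility and a gradient bound obtained by Malliavin calculus. The second proves the Smoluchowski-Kramers approximation at a fixed time, for initial data with law $\nu_\mu$. It requires estimates on the wave semigroup and on its stochastic convolution that are uniform in $\mu$, and a different argument for each type of nonlinearity. The later work of Nguyen \cite{N}, on subquadratic nonlinearities in dimensions two and three, and of Cerrai and Xie \cite{CX}, on state dependent friction, also combines a contraction estimate with a finite time limit. For the finite dimensional problem, see \cite{MR,LLX}.

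\medskip

Our purpose is to prove \eqref{intro1} without either part. Let $u_\mu$ be a stationary solution of \eqref{wave}, and let $X$ solve the \emph{linear} heat equation with the same forcing,
\[
\partial_tX=\Delta X+b(\xi,u_\mu)+\partial_tw^Q,\qquad X(0)=u_\mu(0)+\mu\,\partial_tu_\mu(0).
\]
A short computation gives, path by path,
\begin{equation}
\label{intro2}
\int_0^T|X-u_\mu|_{L^2}^2\,dt\leq\mu^2\int_0^T|\partial_tu_\mu|_{L^2}^2\,dt,
\end{equation}
and the mean of the right-hand side is at most of order $\mu T$. A bound integrated in time is all that we need, because the law of a stationary process at a given time can be read from its time averages.

Next we start a solution $Y$ of \eqref{heat} from a $\nu$-typical point, and push it towards $X$ by a feedback on finitely many modes. The feedback is switched off when $\int_0^t|X-Y|^2_{L^2}\,ds$ reaches a level $K$. The resulting change of measure is then controlled by $K$ alone, so the time averages of $Y$ still converge to those prescribed by $\nu$, uniformly in $\mu$. On the other hand, for any fixed $T$ and small $\mu$, the feedback is switched off before time $T$ with probability $O(1/K)$. Outside this event the time averages of $Y$ and $X$ differ by $O(\sqrt{K/T})$. Letting $\mu\to0$, then $T\to\infty$, and then $K\to\infty$, we obtain weak convergence. One Lyapunov estimate supplies the bound on the velocity in \eqref{intro2} and turns weak convergence into \eqref{intro1}.

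No result of \cite{CGH} is used. Apart from well-posedness, we rely only on classical theorems of probability and ergodic theory. The proof needs only trace class noise, and it gives an explicit range for the exponent in the weighted distance. In the Lipschitz case it also gives the rate $\sqrt\mu$ (Remark \ref{rate}). It does not give the exponential mixing of \eqref{heat}, which is an intermediate step in \cite{CGH}.

\medskip

The tools have their own history. The variable $u_\mu+\mu\,\partial_tu_\mu$ is classical in this subject, and is used for instance in \cite{CS,CGH,CX}. Inequality \eqref{intro2} is an instance of maximal $L^2$ regularity for the heat equation \cite{dS}. Our Lyapunov function is a variant of the one in \cite[Sections 8 and 9]{CGH}. Feedback on the low modes, combined with the theorems of Girsanov and Birkhoff, is the asymptotic coupling method for unique ergodicity \cite{H,HMS}. We take it, together with the stopping time, in the form given by Glatt-Holtz, Mattingly and Richards \cite{GMR}; the same feedback appears, linearized, in \cite[Appendix A]{CGH}. Such couplings were applied to stability and approximation problems for delay equations in \cite{KS,HT}. What we add is the observation that, thanks to \eqref{intro2}, the uniqueness argument of \cite{GMR} can be run between the two different equations \eqref{wave} and \eqref{heat}, and that it then proves \eqref{intro1} directly.

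\bigskip

{\em Organization of the paper:} Section \ref{sec2} fixes the setting, and Section \ref{sec3} lists the standard facts that we use. In Section \ref{sec4} we state the theorem and reduce it to a weak limit, which is proved in Section \ref{sec5}. The two lemmas used on the way are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Notations and assumptions}
\label{sec2}

We write $H=L^2(D)$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. Let $A$ be the Dirichlet Laplacian, and let $\{e_k\}$ be an orthonormal basis of $H$ with $Ae_k=-\alpha_ke_k$ and $0<\alpha_1\leq\alpha_2\leq\cdots$. We put $x_k=\langle x,e_k\rangle$ and denote by $\pi_n$ the projection onto the span of $e_1,\dots,e_n$, with $\pi_0=0$. The space $H^1=H^1_0(D)$ has norm $|x|_1^2=\sum_k\alpha_kx_k^2$ and dual $H^{-1}$, and $\cH_1=H^1\times H$. For a path $x$ in $H$ we set
\[
\|x\|_T^2=\int_0^T|x(t)|^2\,dt.
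\]

The noise is $w^Q=Qw$, where $w=\sum_k\beta_ke_k$ and the $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\Pro)$. We take $\mathcal F_0$ rich enough to carry initial data with any given law. The letter $c$ denotes constants that may change from line to line. They never depend on $\mu$, nor on the parameters $y,K,T$ of Section \ref{sec5}.

\begin{Hypothesis}
\label{H1}
We have $Qe_k=\lambda_ke_k$, with $\lambda_k\geq0$ and $\Tr Q^2=\sum_k\lambda_k^2<\infty$. An integer $n\geq0$ is given such that $\lambda_k>0$ for $1\leq k\leq n$.
\end{Hypothesis}

\begin{Hypothesis}
\label{H2}
The function $b:D\times\R\to\R$ is measurable, and $b(\xi,\cdot)$ is $C^1$ for almost every $\xi$.
\begin{enumerate}
\item For some $\lambda\in[1,3]$ we have $|b(\xi,\sigma)|\leq c\,(1+|\sigma|^\lambda)$ and $|\partial_\sigma b(\xi,\sigma)|\leq c\,(1+|\sigma|^{\lambda-1})$. If $\lambda>1$, then $d=1$.
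\item $L_b:=\sup_{\xi,\sigma}\partial_\sigma b(\xi,\sigma)<\alpha_{n+1}$.
\item $\ell_b:=\limsup_{|\sigma|\to\infty}\,\sup_\xi\, b(\xi,\sigma)/\sigma<\alpha_1$.
\end{enumerate}
\end{Hypothesis}

\begin{Remark}
\label{compare}
These conditions contain both cases of \cite[Hypotheses 1 and 2]{CGH}. That paper assumes the same regularity and growth of $b$, and a diagonal $Q$ with $\sum_k\lambda_k^2\alpha_k^\delta<\infty$ for some $\delta>0$.
\begin{enumerate}
\item For $\lambda=1$ it assumes $L_b<\alpha_1$. Since $\ell_b\leq L_b$, our hypotheses hold with $n=0$.
\item For $\lambda\in(1,3]$ it assumes that $|Qx|\geq c\,|\pi_{\bar n}x|$ and $L_b<\alpha_{\bar n}$ for some $\bar n$ and $c>0$, and that $b(\xi,\sigma)\sigma\leq-c_1|\sigma|^{\lambda+1}+c_2$ with $c_1>0$. Our hypotheses then hold with $n=\bar n$ and $\ell_b=-\infty$.
\end{enumerate}
\end{Remark}

Let $B(x)(\xi)=b(\xi,x(\xi))$. The map $B:H^1\to H$ is Lipschitz on bounded sets. For $x,y\in H^1$ and every real $\ell>\ell_b$ we have
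\begin{align}
\langle B(x)-B(y),x-y\rangle&\leq L_b\,|x-y|^2,\label{mono}\\
\langle B(x),x\rangle&\leq\ell\,|x|^2+c_\ell,\label{diss}\\
|B(x)|^2&\leq c\,\big(1+|x|^4\,|x|_1^2\big).\label{growth}
\end{align}
The first two bounds are immediate, and so is the third when $\lambda=1$. When $d=1$, the third follows from $|x|_{L^6}^6\leq|x|_{L^\infty}^4|x|^2$ and $|x|_{L^\infty}^2\leq2\,|x|\,|x|_1$.

Fix $\bar\ell$ with $\max(\ell_b,0)<\bar\ell<\alpha_1$, and put $\mathfrak b(\xi,\sigma)=\int_0^\sigma b(\xi,s)\,ds-c$, with $c$ so large that $2\,\mathfrak b(\xi,\sigma)\leq\bar\ell\sigma^2$. The energy of $(u,v)\in\cH_1$ then satisfies
\begin{equation}
\label{energy}
\cE_\mu(u,v):=|u|_1^2+\mu\,|v|^2-2\int_D\mathfrak b(\xi,u(\xi))\,d\xi\ \geq\ (1-\bar\ell/\alpha_1)\,|u|_1^2+\mu\,|v|^2.
\end{equation}

\section{Preliminary facts on equations \eqref{wave} and \eqref{heat}}
\label{sec3}

Equation \eqref{wave} is the system
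\begin{equation}
\label{system}
du=v\,dt,\qquad\mu\,dv=[Au-v+B(u)]\,dt+dw^Q.
\end{equation}
A solution with continuous paths in $\cH_1$ satisfies
\begin{align}
d\cE_\mu(u,v)&=\big[-2\,|v|^2+\mu^{-1}\Tr Q^2\big]\,dt+2\,\langle v,dw^Q\rangle,\label{ito1}\\
d\big(|u|^2+2\mu\langle u,v\rangle\big)&=2\,\big[\mu\,|v|^2-|u|_1^2+\langle B(u),u\rangle\big]\,dt+2\,\langle u,dw^Q\rangle.\label{ito2}
\end{align}
To see this, apply It\^o's formula to $\alpha_ku_k^2+\mu v_k^2$ and to $u_k^2+2\mu u_kv_k$, sum over $k$, and use $\frac d{dt}\int_D\mathfrak b(\xi,u)\,d\xi=\langle B(u),v\rangle$.

Since $B$ is locally Lipschitz, \eqref{system} has a unique local mild solution for every $\mathcal F_0$-measurable initial condition in $\cH_1$. It is global by \eqref{energy} and \eqref{ito1}. We denote the transition semigroup on $\cH_1$ by $P^\mu_t$. As in \cite{CGH}, we consider an arbitrary family $\{\nu_\mu\}_{\mu>0}$ of invariant probability measures for these semigroups (concerning their existence, see \cite{BDP}). We assume neither that they are unique nor that they have finite moments. The first marginal $\Pi_1\nu_\mu$ is regarded as a measure on $H$.

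\medskip

For the parabolic equation we use the following special case of \cite[Theorem 1.1]{LR}. Let $F=F(t,\omega,\cdot):H^1\to H^{-1}$ be progressively measurable and continuous, and suppose that, uniformly in $(t,\omega)$,
\begin{gather*}
\langle F(x)-F(y),x-y\rangle\leq c\,|x-y|^2,\qquad\langle F(x),x\rangle\leq-|x|_1^2+c\,(1+|x|^2),\\
|F(x)|_{H^{-1}}^2\leq c\,(1+|x|_1^2)(1+|x|^4).
\end{gather*}
Then, for every initial point in $H$, the equation $dY=F(Y)\,dt+dw^Q$ has a unique adapted solution with paths in
\[
\mathcal X=C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1),
\]
and this solution is Markov if $F$ does not depend on $(t,\omega)$.

By \eqref{mono}--\eqref{growth}, this result applies to
\begin{equation}
\label{forced}
dY=[AY+B(Y)-a\,\pi_nY+f]\,dt+dw^Q,\qquad Y(0)=y\in H,
\end{equation}
when $a\geq0$ and $f$ is a bounded, progressively measurable process in $H$. Uniqueness in $\mathcal X$ holds path by path, by \eqref{mono} and Gronwall's lemma. Hence, by truncation, it is enough that the paths of $f$ be locally bounded. Note also that, by \eqref{growth},
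\begin{equation}
\label{finite}
\|B(x)\|_T<\infty,\qquad x\in\mathcal X,\quad T>0.
\end{equation}

For $a=0$ and $f=0$ we obtain the solution $u^y$ of \eqref{heat}, which is also its mild solution. Its law does not depend on the stochastic basis, by the Yamada-Watanabe theorem \cite{RSZ}. The transition semigroup $P_t$ is Feller on $H$ by \eqref{mono}, and It\^o's formula with \eqref{diss} gives $\E\int_0^t|u^0(s)|_1^2\,ds\leq c\,t$. Thus $P_t$ has an invariant probability measure, by the Krylov-Bogoliubov theorem.

Finally, we recall two general facts of ergodic theory (see \cite{DPZ} for background). Every invariant measure is a mixture of ergodic ones. If $\nu$ is ergodic and $\varphi$ is bounded and Borel, then Birkhoff's theorem gives, for $\nu$-almost every $y$,
\begin{equation}
\label{birkhoff}
\lim_{T\to\infty}\frac1T\int_0^T\varphi(u^y(t))\,dt=\int_H\varphi\,d\nu,\qquad\Pro\text{-a.s.}
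\end{equation}

\section{The main result}
\label{sec4}

For $\eta\geq0$ and $x,y\in H$, let
\[
\dist_\eta(x,y)=\inf_\gamma\int_0^1\exp\big(\eta\,|\gamma(s)|^2\big)\,|\gamma'(s)|\,ds,
\]
where $\gamma$ runs over the $C^1$ paths from $x$ to $y$. In particular, $\dist_0(x,y)=|x-y|$. The Wasserstein distance $\rho_\eta(\nu_1,\nu_2)$ is the infimum of $\E\,\dist_\eta(\zeta_1,\zeta_2)$ over all pairs of random variables with laws $\nu_1$ and $\nu_2$. We set
\[
\eta_0=\frac{\alpha_1-\ell_b}{\|Q\|^2}\in(0,+\infty].
\]

\begin{Theorem}
\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and for each $\mu>0$ let $\nu_\mu$ be an invariant probability measure of $P^\mu_t$. Then $P_t$ has exactly one invariant probability measure $\nu$, and
\begin{equation}
\label{mainlimit}
\lim_{\mu\to0}\rho_\eta(\Pi_1\nu_\mu,\nu)=0,\qquad0\leq\eta<\eta_0.
\end{equation}
\end{Theorem}

\begin{Remark}
In view of Remark \ref{compare}, this contains \cite[Theorem 5.1]{CGH}. That theorem is \eqref{mainlimit} with $\eta=0$ when $\lambda\in(1,3]$, and with a sufficiently small $\eta>0$ when $\lambda=1$. Under the same hypotheses we obtain every $\eta\geq0$ in the first case, and every $\eta<(\alpha_1-L_b)/\|Q\|^2$ in the second.

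The latter threshold is the natural one. If $b(\xi,\sigma)=L_b\sigma$ and $\lambda_1=\|Q\|>0$, then under $\nu$ the first coordinate is a centered Gaussian variable with variance $1/(2\eta_0)$. Since $\dist_\eta(0,x)=\int_0^{|x|}e^{\eta s^2}ds$, we get $\rho_\eta(\delta_0,\nu)=\infty$ for all $\eta\geq\eta_0$.
\end{Remark}

We need only one a priori estimate on $\nu_\mu$. Its proof is in Section \ref{sec7}.

\begin{Lemma}
\label{moments}
For every $\eta\in(0,\eta_0)$ there is $\mu_0\in(0,1]$ such that
\begin{equation}
\label{expbound}
\sup_{\mu\leq\mu_0}\int_{\cH_1}e^{\eta|u|^2}\big(1+|u|_1^2+\mu\,|v|^2\big)\,d\nu_\mu(u,v)<\infty.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be any ergodic invariant measure of $P_t$. In Section \ref{sec5} we show that
\begin{equation}
\label{weak}
\lim_{\mu\to0}\int_H\varphi\,d\Pi_1\nu_\mu=\int_H\varphi\,d\nu
\end{equation}
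for every $1$-Lipschitz function $\varphi:H\to[0,1]$. This says that $\Pi_1\nu_\mu$ converges weakly to $\nu$. Since weak limits are unique, $P_t$ has only one ergodic invariant measure, and hence only one invariant measure.

Now let $\eta<\eta'<\eta_0$ and $\mu_j\to0$. By Skorokhod's theorem there are random variables $\zeta_j$ and $\zeta$, with laws $\Pi_1\nu_{\mu_j}$ and $\nu$, such that $\zeta_j\to\zeta$ in $H$ almost surely. Put $s_j=\max(|\zeta_j|,|\zeta|)$. Taking for $\gamma$ a segment, we get
\[
\dist_\eta(\zeta_j,\zeta)\leq e^{\eta s_j^2}\,|\zeta_j-\zeta|\leq2\,s_j\,e^{\eta s_j^2}.
\]
The middle term tends to zero almost surely. By \eqref{expbound} and Fatou's lemma, $\E\,e^{\eta's_j^2}$ is bounded for large $j$, so the last term is uniformly integrable. Therefore $\E\,\dist_\eta(\zeta_j,\zeta)\to0$, which proves \eqref{mainlimit}.
\end{proof}

\section{Proof of limit \eqref{weak}}
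\label{sec5}

Let $(u,v)$ solve \eqref{system} with initial law $\nu_\mu$, so that $(u(t),v(t))$ has law $\nu_\mu$ for every $t$. We omit the index $\mu$ from this process and from those built from it. By \eqref{growth} and Lemma \ref{moments}, for all small $\mu$,
\begin{equation}
\label{basic}
\E\,\big(|u(t)|^2+|B(u(t))|^2+\mu\,|v(t)|^2\big)\leq c,\qquad t\geq0.
\end{equation}
Let $X$ be the solution, with paths in $\mathcal X$, of the linear equation
\begin{equation}
\label{X}
dX=[AX+B(u)]\,dt+dw^Q,\qquad X(0)=u(0)+\mu\,v(0),
\end{equation}
and put $r=X-u$. The next lemma is proved in Section \ref{sec6}.

\begin{Lemma}
\label{linear}
Almost surely, $\|r\|_T\leq\mu\,\|v\|_T$ for every $T>0$.
\end{Lemma}

From this lemma and \eqref{basic} we get
\begin{equation}
\label{small}
\E\,\|r\|_T^2\leq c\,\mu T,\qquad\E\,\|B(u)\|_T^2\leq c\,T,\qquad\E\,|X(0)|^2\leq c.
\end{equation}
Let $\nu$ and $\varphi$ be as in \eqref{weak}. We fix a point $y\in H$ for which \eqref{birkhoff} holds, and two numbers $K,T>0$.

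\subsection{The controlled process}

Put $a=\alpha_{n+1}$. We define a process $Y$, with $Y(0)=y$, and a stopping time $\tau\in(0,\infty]$ by
\begin{equation}
\label{Y}
\begin{aligned}
dY&=\big[AY+B(Y)+a\,\pi_n(X-Y)\,\mathbf 1_{\{t<\tau\}}\big]\,dt+dw^Q,\\
\tau&=\inf\big\{t\geq0\,:\,\|X-Y\|_t^2\geq K\big\}.
\end{aligned}
\end{equation}
To construct them, first solve \eqref{forced} with the feedback always on. This determines $\tau$ and the stopped feedback. Then solve \eqref{heat} with the stopped feedback as a given forcing. The two solutions agree on $[0,\tau]$, by uniqueness.

By Hypothesis \ref{H1}, $Q$ is invertible on $\pi_nH$. So the feedback equals $Qh$, where
\[
h=a\,Q^{-1}\pi_n(X-Y)\,\mathbf 1_{\{t<\tau\}},\qquad\|h\|_T^2\leq c\,K.
\]
(If $n=0$, then $h=0$.) Let
\[
\mathcal D=\exp\Big(-\int_0^T\langle h,dw\rangle-\frac12\,\|h\|_T^2\Big).
\]
By Girsanov's theorem, $w+\int_0^\cdot h\,ds$ is a cylindrical Wiener process on $[0,T]$ under the probability $\mathcal D\,d\Pro$. Under this probability, $Y$ therefore has on $[0,T]$ the law of $u^y$. Moreover, $\mathcal D^{-1}$ is the product of $\exp\|h\|_T^2$ and of an exponential martingale at time $T$, so $\E\,\mathcal D^{-1}\leq e^{cK}$. For every Borel function $\Phi\geq0$ on $C([0,T];H)$, the Cauchy-Schwarz inequality now gives
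\begin{equation}
\label{girsanov}
\E\,\Phi(Y)\leq\big(\E\,\mathcal D^{-1}\big)^{1/2}\big(\E\,[\mathcal D\,\Phi(Y)^2]\big)^{1/2}\leq e^{cK}\big(\E\,\Phi(u^y)^2\big)^{1/2}.
\end{equation}
The right-hand side does not depend on $\mu$.

\subsection{The estimate of the stopping time}

We claim that
\begin{equation}
\label{tau}
\limsup_{\mu\to0}\,\Pro(\tau\leq T)\leq\frac{c\,(1+|y|^2)}K.
\end{equation}
The noise cancels in the difference $Z=X-Y$, and for $t<\tau$ we have
\[
Z'=AZ-a\,\pi_nZ+B(u)-B(Y).
\]
Since $Z\in L^2(0,T;H^1)$ and $Z'\in L^2(0,T;H^{-1})$, we may pair this equation with $Z$. The choice $a=\alpha_{n+1}$ gives $|Z|_1^2+a\,|\pi_nZ|^2\geq a\,|Z|^2$. Writing $Z=(u-Y)+r$ and using \eqref{mono}, we find
\[
\frac12\frac d{dt}|Z|^2+a\,|Z|^2\leq L_b\,|Z-r|^2+|B(u)-B(Y)|\,|r|.
\]
Let $\kappa=a-L_b>0$. Since $L_b|Z-r|^2\leq(L_b+\kappa/2)|Z|^2+c\,|r|^2$, it follows that
\begin{equation}
\label{Z}
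\frac d{dt}|Z|^2+\kappa\,|Z|^2\leq c\,|r|^2+2\,|B(u)-B(Y)|\,|r|,\qquad\text{for a.e. }t<\tau.
\end{equation}
On the event $\{\tau\leq T\}$ we have $\|Z\|_\tau^2=K$, and integration over $[0,\tau]$ yields
\begin{equation}
\label{budget}
\kappa K\leq|X(0)-y|^2+J_\mu,\qquad J_\mu:=c\,\|r\|_T\,\big(\|r\|_T+\|B(u)\|_T+\|B(Y)\|_T\big).
\end{equation}

The map $x\mapsto\|B(x)\|_T\in[0,\infty]$ is lower semicontinuous on $C([0,T];H)$, by Fatou's lemma, and hence Borel. By \eqref{girsanov} and \eqref{finite},
\[
\sup_\mu\,\Pro\big(\|B(Y)\|_T>R\big)\leq e^{cK}\,\Pro\big(\|B(u^y)\|_T>R\big)^{1/2}\longrightarrow0,\qquad R\to\infty.
\]
Together with \eqref{small}, this shows that the last factor in $J_\mu$ stays bounded in probability as $\mu\to0$, while $\|r\|_T\to0$ in probability. Hence $J_\mu\to0$ in probability. By \eqref{budget} and Markov's inequality,
\[
\Pro(\tau\leq T)\leq\frac2{\kappa K}\,\E\,|X(0)-y|^2+\Pro(J_\mu\geq\kappa K/2),
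\]
and \eqref{tau} follows from \eqref{small}.

\subsection{The comparison of time averages}

For a path $x$, let $M_T(x)=\frac1T\int_0^T\varphi(x(t))\,dt$. The functional $M_T$ takes values in $[0,1]$, and it is Lipschitz with constant $T^{-1/2}$ for the norm $\|\cdot\|_T$. On the event $\{\tau>T\}$ we have $\|u-Y\|_T\leq\|r\|_T+\sqrt K$. Therefore, by \eqref{small},
\[
\E\,|M_T(u)-M_T(Y)|\leq\Pro(\tau\leq T)+c\,\sqrt\mu+\sqrt{K/T}.
\]
By stationarity, $\E\,M_T(u)=\int_H\varphi\,d\Pi_1\nu_\mu$. Put $\bar\varphi=\int_H\varphi\,d\nu$. Using \eqref{tau}, and \eqref{girsanov} with $\Phi=|M_T-\bar\varphi|$, we obtain
\[
\limsup_{\mu\to0}\,\Big|\int_H\varphi\,d\Pi_1\nu_\mu-\bar\varphi\Big|\leq\frac{c\,(1+|y|^2)}K+\sqrt{\frac KT}+e^{cK}\big(\E\,|M_T(u^y)-\bar\varphi|^2\big)^{1/2}.
\]
The left-hand side depends neither on $T$ nor on $K$. As $T\to\infty$, the last two terms vanish, by \eqref{birkhoff} and dominated convergence. Letting then $K\to\infty$, we get \eqref{weak}.\qed

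\begin{Remark}
\label{rate}
In the Lipschitz case of \cite{CGH}, that is $\lambda=1$ and $L_b<\alpha_1$, the same computation gives a rate. Take $n=0$, and let $Y$ solve \eqref{heat} with initial law $\nu$, which has a finite second moment by \eqref{expbound} and Fatou's lemma. There is no feedback, so \eqref{Z} holds for almost every $t>0$. Since $|B(u)-B(Y)|\leq c\,|Z-r|$, its right-hand side is at most $\frac\kappa2|Z|^2+c\,|r|^2$. Thus \eqref{small} gives
\[
\frac1T\,\E\,\|u-Y\|_T^2\leq\frac cT+c\,\mu.
\]
For every $t$, the pair $(u(t),Y(t))$ is a coupling of $\Pi_1\nu_\mu$ and $\nu$. Letting $T\to\infty$, we see that the quadratic Wasserstein distance on $H$ satisfies $W_2(\Pi_1\nu_\mu,\nu)\leq c\,\sqrt\mu$ for all small $\mu$.
\end{Remark}

\section{Proof of Lemma \ref{linear}}
\label{sec6}

By \eqref{system}, we have $d(u+\mu v)=[Au+B(u)]\,dt+dw^Q$. When we subtract \eqref{X}, both the noise and the nonlinearity disappear. The coordinates of
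\[
q:=u+\mu v-X=\mu v-r
\]
thus satisfy $q_k'=\alpha_kr_k$ and $q_k(0)=0$. Hence
\[
0\leq\frac{q_k(T)^2}{2\alpha_k}=\int_0^Tr_k\,(\mu v_k-r_k)\,dt.
\]
Summing over $k$, we get $\|r\|_T^2\leq\mu\int_0^T\langle r,v\rangle\,dt\leq\mu\,\|r\|_T\,\|v\|_T$.\qed

\section{Uniform bounds for the invariant measures of equation \eqref{wave}}
\label{sec7}

It remains to prove Lemma \ref{moments}. Given $\eta\in(0,\eta_0)$, choose $\theta\in(\eta,\eta_0)$, and then $m>1$ and $\ell>\ell_b$ such that
\[
\theta\,(1-1/m)\geq\eta,\qquad\ell+\theta\,\|Q\|^2<\alpha_1.
\]
For $\mu\leq1$ we define two functions of $(u,v)\in\cH_1$,
\[
V=|u|^2+2\mu\,\langle u,v\rangle+m\mu\,\cE_\mu(u,v),\qquad G=1+|u|_1^2+\mu\,|v|^2.
\]
By \eqref{energy},
\[
V\geq|u|^2+2\mu\,\langle u,v\rangle+m\mu^2|v|^2\geq(1-1/m)\,|u|^2.
\]
So it is enough to bound the integral of $g:=G\,e^{\theta V}$ with respect to $\nu_\mu$.

By \eqref{ito1}, \eqref{ito2} and It\^o's formula, along a solution of \eqref{system} the process $e^{\theta V}$ is the sum of a local martingale and of $\int_0^t\theta\,e^{\theta V}\Lambda\,ds$, where
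\[
\Lambda=-2\,|u|_1^2+2\,\langle B(u),u\rangle-2(m-1)\,\mu\,|v|^2+m\Tr Q^2+2\theta\,|Q(u+m\mu v)|^2.
\]
We have $|u+m\mu v|^2\leq|u|^2+c\,\sqrt\mu\,G$, so \eqref{diss} gives
\[
\Lambda\leq-2\,|u|_1^2+2\,\big(\ell+\theta\,\|Q\|^2\big)\,|u|^2-2(m-1)\,\mu\,|v|^2+c\,\sqrt\mu\,G+c.
\]
Since $\alpha_1|u|^2\leq|u|_1^2$, there are $\epsilon,c_1>0$ and $\mu_0\in(0,1]$ such that $\Lambda\leq c_1-2\epsilon G$ for $\mu\leq\mu_0$. On the set $\{\epsilon G\leq c_1\}$ the function $V$ is bounded uniformly in $\mu\leq1$, and outside this set $\Lambda\leq-\epsilon G$. Hence
\[
e^{\theta V}\Lambda\leq c-\epsilon\,g\qquad\text{on }\cH_1,\quad\mu\leq\mu_0.
\]
We start the solution from a point $z\in\cH_1$, localize the martingale and take expectations. As $e^{\theta V}$ and $g$ are positive, monotone convergence gives
\[
\frac1t\int_0^tP^\mu_sg(z)\,ds\leq c\,\Big(1+\frac{e^{\theta V(z)}}t\Big),\qquad t>0.
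\]
We do not yet know that $e^{\theta V}$ is $\nu_\mu$-integrable, so we truncate. For every $N>0$, the invariance of $\nu_\mu$ yields
\[
\int_{\cH_1}(g\wedge N)\,d\nu_\mu=\int_{\cH_1}\frac1t\int_0^tP^\mu_s(g\wedge N)\,ds\,d\nu_\mu\leq\int_{\cH_1}\min\Big\{N,\ c\,\Big(1+\frac{e^{\theta V}}t\Big)\Big\}\,d\nu_\mu.
\]
Letting $t\to\infty$ and then $N\to\infty$, we obtain $\int g\,d\nu_\mu\leq c$ for all $\mu\leq\mu_0$. This proves \eqref{expbound}, and completes the proof of Theorem \ref{main}.\qed

\end{document}
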